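\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\tg}{tag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The $\chi$-binding function of disjointness graphs\\ of $x$-monotone curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The disjointness graph of a family of curves has an edge for each pair of curves with no common point.
If the curves are $x$-monotone and the clique number is $k$, then a classical argument with four partial orders bounds the chromatic number by $k^4$.
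Pach and Tomon showed that the best possible bound lies between $k(k+1)^2(k+2)/12$ and $k^3(k+1)/2$, by means of a random family of curves with very many bends.
We close this gap: the $\chi$-binding function is exactly $k\mapsto k(k+1)^2(k+2)/12$.
Furthermore, we show that this value is already attained by $x$-monotone polygonal paths with three segments, and that their fractional chromatic number can come arbitrarily close to it.
The construction adapts the probes and pillars that Duraj \emph{et al.}\ used for segments with few slopes.
\end{abstract}

\section{Introduction}

The clique number $\omega$ of a graph is a lower bound on its chromatic number $\chi$, and the theory of $\chi$-boundedness, founded by Gy\'arf\'as~\cite{Gya87}, asks how much larger $\chi$ can be within a given class.
The \emph{$\chi$-binding function} of a class sends $k$ to the largest chromatic number of a member with clique number at most $k$.
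Many classes are known to have a finite $\chi$-binding function (see the survey~\cite{ScSe20}), but an exact formula is seldom available.

Geometry is a steady source of such classes.
The \emph{disjointness graph} of a finite family of sets has one vertex per set, with two vertices adjacent when their sets do not meet.
To colour it is to split the family into pairwise intersecting subfamilies.
For arbitrary plane curves, the number of colours needed is not bounded in terms of $\omega$~\cite{PTT17}, even when each curve consists of just two segments~\cite{PTT24}.

The picture changes for \emph{$x$-monotone curves}, that is, graphs of continuous functions on compact intervals.
In 1994, Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik~\cite{LMPT94} (see also~\cite{PaTo94}) observed that the disjointness graph of a family of $x$-monotone curves, or of convex sets, is a union of four comparability graphs.
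This gives $\chi\le\omega^4$.
For arbitrary unions of four comparability graphs that bound is exact, as recently shown by Cames van Batenburg \emph{et al.}~\cite{CCCDKO26}.
For curves, it stood for twenty-five years, until the work of Pach and Tomon~\cite{PaTo20}.
Let
\[
F(k)=\sum_{i=1}^{k}\sum_{j=1}^{i}j^2=\frac{k(k+1)^2(k+2)}{12}.
\]
Pach and Tomon proved that $F$ is the $\chi$-binding function in the special case where one vertical line meets all of the curves.
For general $x$-monotone curves, they proved that its value at $k$ lies between $F(k)$ and $k^3(k+1)/2$.

This leaves two questions.
First, these bounds differ by a factor tending to $6$, so what is the true function?
Second, their lower bound comes from a random graph, drawn with curves whose number of bends grows with the size of the family.
Curves of bounded complexity are often much better behaved than arbitrary ones, so is the quartic growth merely an effect of complicated curves?

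We answer both.
A \emph{monotone $3$-chain} is an $x$-monotone polygonal path made of at most three segments.

\begin{theorem}\label{thm:main}
The $\chi$-binding function of the disjointness graphs of $x$-monotone curves is $F$.
So is the $\chi$-binding function of the disjointness graphs of monotone $3$-chains, any two of which share at most three points.
\end{theorem}

Our upper bound also applies to compact convex sets.
Writing $\alpha$ for the independence number, it implies $n\le\alpha F(\omega)$ for every family of $n$ sets of either kind.
This inequality too is best possible for $3$-chains, for each fixed $\omega$.

\begin{theorem}\label{thm:hall}
For every positive integer $k$ and every $\eps>0$, there is a family of monotone $3$-chains whose disjointness graph $G$ satisfies $\omega(G)\le k$ and $|V(G)|/\alpha(G)\ge F(k)-\eps$.
\end{theorem}

Most of the work lies in the lower bound.
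Its engine is the method by which Duraj, Kang, La, Narboni, Pokr\'yvka, Rambaud and Reinald~\cite{DKLNPRR} determined the $\chi$-binding function for intersection graphs of segments with $d$ slopes, itself a refinement of the probes of Pawlik \emph{et al.}~\cite{PKKLMTW14}.
One copies a configuration into its own probes many times, until some probe passes through a long row of \emph{pillars}, each of which carries many colours.
By pigeonholing, different stretches of this row carry nearly the same colours.
A new curve can then be denied those colours by one stretch while staying clear of the others.

Here is how we use this.
We build a graph in which every vertex must avoid a common set of old colours, but in which vertices on different levels avoid them through different stretches of pillars.
Few of the new vertices in any clique then have a common old neighbour, so the old and the new clique numbers do not add up.
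The numbers of colours do add up, and this is what gives the exact value $F(k)$.
We carry out the construction on labelled trees, in the spirit of the game graphs of Krawczyk and Walczak~\cite{KrWa17}, and only then draw it.
The way we collect colours in a stable set, phase by phase, goes back to Szemer\'edi's lower bound for on-line chain partitioning (see~\cite{BFKKMM12}).

The upper bound is short.
Like that of Pach and Tomon, it saves on $\omega^4$ because the four chain lengths constrain one another.
Our point is that this can be arranged with no vertical line common to the curves.

The paper is organised as follows.
Section~\ref{sec:prelim} introduces configurations and the copying operation.
In Section~\ref{sec:construction} we construct configurations that need $F(k)$ colours, and in Section~\ref{sec:drawing} we draw them with $3$-chains.
The upper bound is in Section~\ref{sec:upper}, and Section~\ref{sec:conclusion} lists what remains open.

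\section{Preliminaries}\label{sec:prelim}

\subsection{\texorpdfstring{$t$}{t}-fold colourings}

A \emph{$t$-fold colouring} $\phi$ of a graph gives each vertex a set of $t$ colours, so that adjacent vertices get disjoint sets.
A \emph{fold colouring} is a $t$-fold colouring for some $t\ge1$.
For a set $X$ of vertices, let $\phi(X)$ be the set of colours appearing on $X$.
We say that $X$ \emph{sees} the quantity $|\phi(X)|/t$.
The \emph{fractional chromatic number} $\chi_f(G)$ is the infimum, over all fold colourings of $G$, of what $V(G)$ sees.
Clearly $\chi(G)\ge\chi_f(G)$.

The following lemma is our version of the pigeonhole argument on pillars in~\cite{DKLNPRR}.
It matters that $N$ does not depend on $t$.

\begin{lemma}\label{lem:stretches}
For every positive integer $n$ and all $M,\delta>0$, there is an integer $N\ge n$ with the following property.
Let $t>0$ and let $A_1,\dots,A_N$ be sets whose union has at most $Mt$ elements.
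Then there are disjoint nonempty intervals $J_1,\dots,J_n$ of $\{1,\dots,N\}$, listed from left to right, such that
\[
\Bigl|\,\bigcap_{i=1}^{n}\,\bigcup_{j\in J_i}A_j\Bigr|\ge\min_j|A_j|-\delta t .
\]
\end{lemma}

\begin{proof}
Take an integer $r>nM/\delta$ and put $N=n^r$.
For an interval $J$, write $A(J)=\bigcup_{j\in J}A_j$.
Start with $J=\{1,\dots,N\}$ and cut $J$ into $n$ intervals of equal length.
If one of them, say $J'$, has $|A(J)\setminus A(J')|>\delta t/n$, replace $J$ by $J'$ and repeat.
Each replacement lowers $|A(J)|$ by more than $\delta t/n$, so there are fewer than $r$ replacements.
We thus stop at an interval $J$ cut into nonempty intervals $J_1,\dots,J_n$, with each $A(J_i)$ missing at most $\delta t/n$ elements of $A(J)$.
Their intersection misses at most $\delta t$ elements of $A(J)$.
\end{proof}

\subsection{Configurations}

Let $\sL$ and $\sR$ be two symbols, standing for left and right.
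A \emph{configuration} $\Cc$ is a finite rooted tree in which
\begin{itemize}
\item every edge has a \emph{tag}, which is a subset of $\{\sL,\sR\}$;
\item every vertex $v$ has three real \emph{labels} $\lambda(v)$, $\rho(v)$ and $\mu(v)$; and
\item the sum $\mu+\rho$ strictly increases from each vertex to each of its children.
\end{itemize}
If $u$ is a proper ancestor of $w$, let $\tg(u,w)$ be the tag of the first edge on the path from $u$ to $w$.

The graph $G(\Cc)$ has the same vertices as the tree.
Two vertices can be adjacent only if one is an ancestor of the other.
A vertex $w$ is adjacent to a proper ancestor $u$ if and only if all of the following hold:
\begin{itemize}
\item $\mu(u)<\mu(w)$;
\item if $\sL\in\tg(u,w)$, then $\lambda(w)<\lambda(u)$; and
\item if $\sR\in\tg(u,w)$, then $\rho(w)<\rho(u)$.
\end{itemize}

In the eventual drawing, each of these conditions will be enforced by one of the three segments.
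The labels $\lambda$ and $\rho$ say how far a chain reaches to the left and to the right, and $\mu$ sets the height of one of its bends.
The tag says on which sides a descendant will run into $u$ if it reaches as far as $u$ does.

Applying one increasing affine map to all labels gives a configuration with the same graph.
We may therefore \emph{normalise} a configuration, so that all of its labels lie in $(0,1)$.

A \emph{probe} is a pair $P=(v,Z)$ with $v$ a vertex and $Z\subseteq\{\sL,\sR\}$.
Think of it as a loose edge with tag $Z$ hanging from $v$.
The \emph{path} of $P$ is the path from the root to $v$.
For $u$ on this path, let $\tg(u,P)=\tg(u,v)$ if $u\neq v$, and let $\tg(v,P)=Z$.
We define
\[
S(P)=\{u\text{ on the path of }P : \tg(u,P)=Z\},
\]
and we say that $P$ sees whatever $S(P)$ sees.
To \emph{attach} a configuration at $P$ is to make its root a new child of $v$, by an edge with tag $Z$.
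We may attach several configurations at one probe.

\subsection{Copying configurations}

Let $\Cc$ be a normalised configuration with no empty tag.
Suppose that it comes with a nonempty set of probes, either all with tag $\{\sL\}$ or all with tag $\emptyset$.
Put $\sigma=1$ in the first case and $\sigma=-1$ in the second.

We define $\Cc^{(n)}$ in $n$ generations.
The first generation is a single copy of $\Cc$.
For $j<n$, generation $j+1$ is obtained by attaching a fresh copy of $\Cc$ at every probe of every copy in generation $j$.
In generation $j$, the labels $(\lambda,\rho,\mu)$ of $\Cc$ are replaced by
\begin{equation}\label{eq:shift}
(\lambda+2j,\ \rho+4j,\ \mu+2\sigma j).
\end{equation}
The sum $\mu+\rho$ increases from each generation to the next, so $\Cc^{(n)}$ is a configuration.
Its probes are those of the copies in generation $n$.

No edge of $G(\Cc^{(n)})$ joins two different copies.
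Indeed, if $\sigma=1$, then no tag is empty, and later generations have larger $\lambda$ and $\rho$.
If $\sigma=-1$, then later generations have smaller $\mu$.
Hence $G(\Cc^{(n)})$ is a disjoint union of copies of $G(\Cc)$.

The path of a probe $P$ of $\Cc^{(n)}$ visits one copy in each generation $j$, and leaves it through some probe $P_j$ of that copy, with $P_n=P$.
The set $S(P_j)$, computed within that copy, is the \emph{$j$th pillar} of $P$.
Thus $S(P)$ is the union of the $n$ pillars of $P$, and there is no edge between different pillars.

\begin{lemma}\label{lem:copy}
Let $\Cc$ be as above and let $m$ be a real number.
\begin{enumerate}
\item\label{it:each} Suppose that in every fold colouring of $G(\Cc)$ some probe sees at least $m$.
Then, for every $n$ and in every fold colouring of $G(\Cc^{(n)})$, there is a probe each of whose pillars sees at least $m$.
\item\label{it:gather} Suppose that in every fold colouring of $G(\Cc)$ the union of the sets $S(P)$ over all probes sees at least $m$.
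Then for every $\eps>0$ there is an $n$ such that, in every fold colouring of $G(\Cc^{(n)})$, some probe sees at least $m-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we choose $P_1,P_2,\dots,P_n$ in turn, taking $P_{j+1}$ in the copy attached at $P_j$.
For the first part, always take a probe that sees at least $m$ within its copy.

For the second, we may assume that $m>0$.
Let $p$ be the number of probes of $\Cc$.
Suppose that the pillars chosen so far together see $m-d$, with $d>0$.
The probes of the next copy together carry at least $dt$ colours not yet seen, so one of them carries at least $dt/p$ such colours.
Choosing it multiplies the deficit $d$ by at most $1-1/p$.
It suffices to take $n$ with $m(1-1/p)^n\le\eps$.
\end{proof}

\section{Lower bound for configurations}\label{sec:construction}

Fix a positive integer $k$.
For $b,c\in\{0,\dots,k-1\}$, let $s(b,c)=k-\max(b,c)$.
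Put
\[
y_b=\sum_{c=0}^{k-1}s(b,c)\qquad\text{and}\qquad m_b=y_0+\dots+y_{b-1},
\]
the latter for $1\le b\le k$.
Since $s(b,c)$ counts the integers $j$ with $\max(b,c)<j\le k$, we have
\begin{equation}\label{eq:mk}
m_k=\sum_{j=1}^{k}j^2=F(k)-F(k-1).
\end{equation}

We proceed in three steps.
The first uses the right ends of the curves to force $y_b$ colours.
The second uses the left ends, together with pillars, to add up the numbers $y_b$.
The third adds up the sums~\eqref{eq:mk} for successive values of $k$.

\begin{lemma}\label{lem:tower}
For every $b\in\{0,\dots,k-1\}$ and $\eps>0$, there is a configuration $\Yy$, with its vertices partitioned into levels $1,\dots,n$, such that
\begin{enumerate}
\item[(a)] every tag is $\{\sR\}$ or $\{\sL,\sR\}$, and no vertex has a lower level than its parent;
\item[(b)] if $u$ has a lower level than $w$, then $\lambda(u)<\lambda(w)$ and $\mu(u)<\mu(w)$;
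\item[(c)] $\omega(G(\Yy))\le k$, and a clique within one level has at most $k-b$ vertices; and
\item[(d)] $\chi_f(G(\Yy))\ge y_b-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a positive integer $\ell$ with $k^2(1-1/k)^{\ell}\le\eps$, and let $n=k\ell$.
Group the levels into $k$ consecutive \emph{phases} $0,\dots,k-1$ of $\ell$ levels each.

A \emph{block} on a level of phase $c$ is a downward path $x_1x_2\cdots x_s$, with $s=s(b,c)$, whose edges have tag $\{\sL,\sR\}$.
Level $1$ is a single block.
For each vertex $v$ on a level $i<n$, attach a fresh block of level $i+1$ at $(v,\{\sR\})$.
With $\eta=1/(k+1)$, give the vertex $x_p$ of a block of level $i$ and phase $c$ the labels
\[
\lambda=i-p\eta,\qquad \rho=i-p\eta-cn,\qquad \mu=M(i+p\eta).
\]
The label $\mu$ increases along every edge of the tree, so $\mu+\rho$ does too if $M$ is large enough.
Properties (a) and (b) are immediate.

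Let us list the edges of $G(\Yy)$.
Along a block, $\lambda$ and $\rho$ decrease, so each block is a clique.
Now let $u$ be an ancestor of $w$ on a lower level.
If $\tg(u,w)=\{\sL,\sR\}$, then they are not adjacent, because $\lambda(u)<\lambda(w)$.
If $\tg(u,w)=\{\sR\}$, then they are adjacent exactly when $\rho(w)<\rho(u)$, that is, exactly when $w$ lies in a later phase than $u$.

In particular, two adjacent vertices in the same phase lie in the same block, and $\tg(u,w)=\{\sR\}$ for at most one ancestor $u$ of $w$ in each earlier block.
So a clique whose deepest vertex is in phase $c$ has at most one vertex in each earlier phase, and the rest of it lies in one block.
It has at most $c+s(b,c)\le k$ vertices.
A clique within one level lies in a block, and $s(b,c)\le k-b$.
This proves (c).

For (d), take a $t$-fold colouring.
We choose vertices $v_1,\dots,v_n$, with $v_1$ in the first block and $v_{i+1}$ in the block attached at $(v_i,\{\sR\})$.
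Suppose that we are about to choose a vertex in phase $c$, and that those already chosen in this phase see $s-d$, where $s=s(b,c)$ and $d>0$.
The current block is a clique, so it sees exactly $s$.
One of its $s$ vertices thus has at least $dt/s$ colours that are new to this phase, and we choose it.
(If $d\le0$, we choose any vertex of the block.)
In this way, the vertices chosen in phase $c$ see at least $s(b,c)-k(1-1/k)^{\ell}$.
Chosen vertices in different phases are adjacent, so these quantities add up, to at least $y_b-\eps$.
\end{proof}

The next theorem is the heart of the construction.

\begin{theorem}\label{thm:pillars}
For every $b\in\{1,\dots,k\}$ and $\eps>0$, there is a configuration $\Cc$ with a nonempty set of probes such that
\begin{enumerate}
\item\label{it:tags} no tag is empty, and every probe has tag $\{\sL\}$;
\item\label{it:cliques} $\omega(G(\Cc))\le k$, and for each probe $P$ a clique within $S(P)$ has at most $b$ vertices; and
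\item\label{it:colours} in every fold colouring of $G(\Cc)$, the union of the sets $S(P)$ sees at least $m_b-\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $b$.
For $b=1$, take the configuration of Lemma~\ref{lem:tower} with parameter $0$, and the probes $(v,\{\sL\})$ for all vertices $v$.
No edge has tag $\{\sL\}$, so $S(v,\{\sL\})=\{v\}$, and the three properties follow.

Suppose that the theorem holds for some $b<k$, and let $\eps>0$.
Apply it with error $\eps/4$, and then apply Lemma~\ref{lem:copy}(\ref{it:gather}) with error $\eps/4$.
This gives a configuration $\Dd$ that still satisfies properties~\ref{it:tags} and~\ref{it:cliques} for $b$, and in every fold colouring of which some probe sees at least $m_b-\eps/2$.
Let $\Yy$ be given by Lemma~\ref{lem:tower} for $b$ and $\eps/4$, and let $n$ be its number of levels.
Normalise $\Dd$ and $\Yy$.
Let $N$ be given by Lemma~\ref{lem:stretches} for $n$, $M=m_{b+1}$ and $\delta=\eps/4$, and put $\Ee=\Dd^{(N)}$.

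\medskip\noindent\emph{The construction.}
Consider a probe $Q$ of $\Ee$ and a sequence $J=(J_1,\dots,J_n)$ of disjoint nonempty intervals of $\{1,\dots,N\}$, listed from left to right.
For every such pair, attach at $Q$ a copy $\Yy_{Q,J}$ of $\Yy$.
In this copy, replace the labels $(\lambda,\rho,\mu)$ of each vertex of level $i$ by
\begin{equation}\label{eq:relabel}
\bigl(\lambda+2\min J_i-1,\ \ \rho+6N+2,\ \ \mu+2\max J_i+1\bigr).
\end{equation}
Call the result $\Cc$.
Its probes are the pairs $(v,\{\sL\})$ with $v$ in one of the attached copies.

The amounts added to $\lambda$ and $\mu$ increase with the level.
By Lemma~\ref{lem:tower}(a) and~(b), the relabelling therefore preserves the graph of $\Yy$, and $\mu+\rho$ still increases along its edges.
By~\eqref{eq:shift}, we have $\mu+\rho<6N+2$ throughout $\Ee$, so $\mu+\rho$ also increases along the attaching edges.
Hence $\Cc$ is a configuration, and it satisfies property~\ref{it:tags}.

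Let $w$ be a vertex of level $i$ in $\Yy_{Q,J}$.
We claim that
\begin{equation}\label{eq:nbhd}
\text{the neighbours of $w$ in $\Ee$ are the vertices of the pillars of $Q$ with index in $J_i$.}
\end{equation}
The ancestors of $w$ in $\Ee$ are the vertices $u$ on the path of $Q$.
If $u\notin S(Q)$, then $\tg(u,w)$ is neither empty nor $\{\sL\}$, so it contains $\sR$.
As $\rho(w)>\rho(u)$, the two are not adjacent.
If $u$ lies in the $j$th pillar of $Q$, then $\tg(u,w)=\{\sL\}$, and both $\lambda(u)$ and $\mu(u)$ lie in $(2j,2j+1)$.
By~\eqref{eq:relabel}, we have $\lambda(w)<\lambda(u)$ if and only if $j\ge\min J_i$, and $\mu(u)<\mu(w)$ if and only if $j\le\max J_i$.
This proves~\eqref{eq:nbhd}.

\medskip\noindent\emph{Cliques.}
A clique of $G(\Cc)$ meets at most one of the copies $\Yy_{Q,J}$.
If it lies within that copy or within $\Ee$, then it has at most $k$ vertices.
Otherwise, by~\eqref{eq:nbhd}, its part in $\Ee$ lies in $S(Q)$, and so in a single pillar of $Q$.
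This part has at most $b$ vertices.
The index of that pillar belongs to only one interval $J_i$, so the rest of the clique lies in level $i$ and has at most $k-b$ vertices.
Hence $\omega(G(\Cc))\le k$.

No edge of $\Yy$ has tag $\{\sL\}$, so for $v$ in $\Yy_{Q,J}$ we have
\begin{equation}\label{eq:newprobe}
S(v,\{\sL\})=S(Q)\cup\{v\}.
\end{equation}
A clique within this set has at most $b+1$ vertices.
This proves property~\ref{it:cliques}.

\medskip\noindent\emph{Colours.}
Let $\phi$ be a $t$-fold colouring of $G(\Cc)$.
By Lemma~\ref{lem:copy}(\ref{it:each}), some probe $Q$ of $\Ee$ has all of its pillars seeing at least $m_b-\eps/2$.
If $S(Q)$ sees at least $m_{b+1}$, then we are done by~\eqref{eq:newprobe}.
Otherwise, apply Lemma~\ref{lem:stretches} to the colour sets of the pillars of $Q$.
We obtain a sequence $J$ and a set $A$ of at least $(m_b-3\eps/4)t$ colours such that, for every $i$, each colour of $A$ appears on a pillar with index in $J_i$.

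By~\eqref{eq:nbhd}, no vertex of $\Yy_{Q,J}$ has a colour in $A$.
By Lemma~\ref{lem:tower}(d), these vertices carry at least $(y_b-\eps/4)t$ colours.
So $S(Q)$ and $\Yy_{Q,J}$ together see at least $m_b+y_b-\eps=m_{b+1}-\eps$.
In view of~\eqref{eq:newprobe}, this proves property~\ref{it:colours}.
\end{proof}

\begin{theorem}\label{thm:config}
For every positive integer $k$ and every $\eps>0$, there is a configuration whose graph $G$ has $\omega(G)\le k$ and $\chi_f(G)\ge F(k)-\eps$.
\end{theorem}

\begin{proof}
We use induction on $k$.
For $k=1$, a single vertex will do.

Let $k\ge2$.
Take the configuration $\Cc$ of Theorem~\ref{thm:pillars} for $b=k$ and $\eps/3$, and normalise it.
Replace its probes by the probes $(v,\emptyset)$ for all vertices $v$.
No edge has an empty tag, so $S(v,\emptyset)=\{v\}$.
By Lemma~\ref{lem:copy}(\ref{it:gather}), there is an $n$ such that in every fold colouring of $G(\Cc^{(n)})$ some probe sees at least $m_k-2\eps/3$.
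For each probe $P$ of $\Cc^{(n)}$, the pillars are single vertices, so $S(P)$ is a stable set.

Let $\Dd$ be a normalised configuration given by the inductive hypothesis for $k-1$ and $\eps/3$.
At every probe $P$ of $\Cc^{(n)}$, attach a copy $\Dd_P$ of $\Dd$ with $4n+1$ added to all of its labels.
Every label in $\Dd_P$ then exceeds every label in $\Cc^{(n)}$, so we obtain a configuration.
Moreover, a vertex of $\Dd_P$ is adjacent to a vertex $u$ on the path of $P$ exactly when $\tg(u,P)=\emptyset$.
Thus $\Dd_P$ is complete to $S(P)$ and has no other neighbour outside itself.

It follows that a clique meeting $\Dd_P$ has at most $(k-1)+1$ vertices, and any other clique lies in a copy of $G(\Cc)$.
In any fold colouring, choose a probe $P$ that sees at least $m_k-2\eps/3$.
The copy $\Dd_P$ sees at least $F(k-1)-\eps/3$, all in colours absent from $S(P)$.
By~\eqref{eq:mk}, the total is at least $F(k)-\eps$.
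\end{proof}

\section{Lower bound for \texorpdfstring{$3$}{3}-chains}\label{sec:drawing}

In this section we draw an arbitrary configuration.
Say that two $x$-monotone curves \emph{cross} if each lies strictly above the other on some vertical line meeting both.

\begin{lemma}\label{lem:draw}
For every configuration $\Cc$, the graph $G(\Cc)$ is the disjointness graph of a family of monotone $3$-chains in which any two chains share at most three points, and any two that meet cross.
\end{lemma}

\begin{proof}
Let $n$ be the number of vertices.
Order the children of each vertex so that those reached by an edge whose tag lacks $\sL$ come first.
Let $\pi(v)\in\{1,\dots,n\}$ be the position of $v$ in the corresponding preorder.

We first tidy the labels.
Subtracting a tiny multiple of $\pi$ from $\mu$ makes $\mu$ injective.
This does not change the graph, since a tie between a vertex and its descendant is resolved by making the descendant smaller.
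After normalising and multiplying all labels by a large constant, we may also assume that all labels are positive, that distinct values of the same label differ by at least $1$, and that $\mu+\rho$ increases by at least $1$ along every edge.
Let $K=\max_v\lambda(v)+3$ and $\nu(v)=K\pi(v)$.
Then $\nu+\lambda$ increases by at least $3$ along every edge.
Put $B=5n^4$.

\medskip\noindent\emph{The chains.}
The two sides are treated alike.
Let $(X,h,r)$ stand for either $(\sL,\nu,\lambda)$ or $(\sR,\mu,\rho)$.
Define a slope $s_X(v)$ for each vertex, starting with $0$ at the root.
If $v$ is the $i$th child of $u$, let
\[
s_X(v)=s_X(u)+
\begin{cases}
i\,B^{-h(u)-r(u)+1/2}&\text{if $X\in\tg(u,v)$,}\\
i\,B^{-h(u)-r(u)-1/2}&\text{otherwise.}
\end{cases}
\]
We call the added term the \emph{increment} of the edge $uv$.
Let
\[
f^X_v(x)=B^{-h(v)}+s_X(v)\,x\qquad\text{for }0\le x\le B^{r(v)}.
\]
The chain of $v$ consists of the \emph{left segment} $\{(-x,f^{\sL}_v(x))\}$, the \emph{right segment} $\{(1+x,f^{\sR}_v(x))\}$, and the \emph{middle segment} from $(0,B^{-\nu(v)})$ to $(1,B^{-\mu(v)})$.
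Since $\nu$ and $\mu$ are injective, corresponding segments of two chains share at most one point.
So two chains share at most three points.

\medskip\noindent\emph{An ancestor and a descendant.}
Let $u$ be a proper ancestor of $w$, so that $\nu(u)<\nu(w)$.
If $\mu(u)>\mu(w)$, then the two middle segments cross, and $u$ and $w$ are indeed not adjacent.

Suppose then that $\mu(u)<\mu(w)$.
The middle segments are disjoint, and on both sides we have $h(w)\ge h(u)+1$.
Consequently
\[
\tfrac12B^{-h(u)}\le f^X_u(0)-f^X_w(0)<B^{-h(u)}.
\]
The difference $\Delta=s_X(w)-s_X(u)$ is the sum of the fewer than $n$ increments on the path from $u$ to $w$.
As $h+r$ increases by at least $1$ along each edge, every increment but the first is at most $nB^{-h(u)-r(u)-1/2}$.
Hence
\begin{align*}
0<\Delta&\le n^2B^{-h(u)-r(u)-1/2}&&\text{if }X\notin\tg(u,w),\\
B^{-h(u)-r(u)+1/2}\le\Delta&\le n^2B^{-h(u)-r(u)+1/2}&&\text{if }X\in\tg(u,w).
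\end{align*}
The functions $f^X_u$ and $f^X_w$ are both defined up to $x^*=B^{\min(r(u),r(w))}$.

If $X\in\tg(u,w)$ and $r(w)\ge r(u)$, then $\Delta x^*\ge B^{-h(u)+1/2}$, so the two segments on side $X$ cross.
Otherwise, either $X\notin\tg(u,w)$ or $r(w)\le r(u)-1$.
In both cases $\Delta x^*\le n^2B^{-h(u)-1/2}<\frac12B^{-h(u)}$, so the two segments on side $X$ are disjoint.
Comparing with the definition of $G(\Cc)$, the chains of $u$ and $w$ are disjoint if $u$ and $w$ are adjacent, and cross if they are not.

\medskip\noindent\emph{Two unrelated vertices.}
Suppose that neither of $w$ and $w'$ is an ancestor of the other, with $\pi(w)<\pi(w')$.
We show that their left segments cross.
Let $u$ be their deepest common ancestor, and let $v$ and $v'$ be the children of $u$ leading to $w$ and $w'$.
Write $\theta=B^{-\nu(u)-\lambda(u)-1/2}$.

The child $v$ precedes $v'$, so if $\sL\in\tg(u,v)$ then also $\sL\in\tg(u,v')$.
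It follows that $s_{\sL}(v')-s_{\sL}(v)\ge\theta$.
We also have $s_{\sL}(w')\ge s_{\sL}(v')$, and $s_{\sL}(w)-s_{\sL}(v)\le n^2B^{-2}\theta\le\theta/2$ because $\nu+\lambda$ increases by at least $3$ along each edge.
Therefore $s_{\sL}(w')-s_{\sL}(w)\ge\theta/2$.
On the other hand,
\[
0<f^{\sL}_w(0)-f^{\sL}_{w'}(0)<B^{-\nu(w)}\le B^{-\nu(u)-K}\le B^{-\nu(u)-\lambda(u)-3}<\theta/2 .
\]
Both functions are defined at $x=1$, and there $f^{\sL}_w(1)<f^{\sL}_{w'}(1)$.
So the left segments cross, as required.
\end{proof}

\begin{corollary}\label{cor:lower}
For every positive integer $k$, there is a family of monotone $3$-chains, any two sharing at most three points, whose disjointness graph $G$ has $\omega(G)\le k$ and $\chi(G)\ge F(k)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:config} with $\eps=1/2$ and draw the result by Lemma~\ref{lem:draw}.
The integer $\chi(G)$ is at least $\chi_f(G)\ge F(k)-1/2$.
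\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
Let $G_0$ be given by Theorem~\ref{thm:config} and drawn by Lemma~\ref{lem:draw}.
By linear programming duality (see~\cite{ScUl97}), there are nonnegative integer weights on $V(G_0)$, not all zero, whose total is $\chi_f(G_0)$ times the largest weight of a stable set.

Replace each chain by as many copies as its weight.
In each copy, move the left segment up and the right segment down by a tiny amount, different for different copies, and redraw the middle segment between them.
Copies of the same chain then cross in their middle segments.
Both crossing and disjointness survive small perturbations, so copies of different chains behave like the originals.
The new disjointness graph $G$ is thus obtained from $G_0$ by replacing each vertex with a stable set.
It has $\omega(G)\le k$ and $|V(G)|/\alpha(G)=\chi_f(G_0)\ge F(k)-\eps$.
\end{proof}

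\section{Upper bound}\label{sec:upper}

The following theorem and Corollary~\ref{cor:lower} together prove Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
Let $G$ be the disjointness graph of a finite family of $x$-monotone curves, or of nonempty compact convex sets in the plane.
If $\omega(G)\le k$, then $\chi(G)\le F(k)$.
\end{theorem}

\begin{proof}
Let $I(v)=[l(v),r(v)]$ be the projection of the set $v$ to the $x$-axis.
If $u$ and $v$ are disjoint and $I(u)\cap I(v)\neq\emptyset$, then the same one of them lies above the other on every vertical line meeting both.
For curves this is the intermediate value theorem, and for convex sets it follows by taking a strictly separating line.

Orient each edge $uv$ of $G$ as follows.
If $I(u)$ and $I(v)$ meet, direct it from the upper set to the lower one.
If they do not, direct it from the left set to the right one.
The \emph{type} of an arc from $u$ to $v$ is the subset of $\{\sL,\sR\}$ that contains $\sL$ if and only if $l(v)\le l(u)$, and contains $\sR$ if and only if $r(v)\ge r(u)$.
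Call a directed walk \emph{good} if the type of each arc contains the type of the next.

We claim that the sets along a good walk $v_1,\dots,v_m$ are pairwise disjoint, so that $m\le k$.
Along such a walk, $l$ first weakly decreases and then increases, while $r$ first weakly increases and then decreases.
Hence $I(v_i)\cap I(v_j)\subseteq I(v_p)$ whenever $i<p<j$.
Suppose that $v_i$ and $v_j$ share a point, where $i<j$.
The vertical line through this point then meets all of $v_i,v_{i+1},\dots,v_j$.
In particular, consecutive sets in this list have intersecting projections, so on that line each lies strictly above the next.
Thus $v_i$ lies strictly above $v_j$ on that line, a contradiction.

For $X\subseteq\{\sL,\sR\}$, let $h_X(v)$ be the largest number of vertices in a good walk that ends at $v$ and in which the type of every arc contains $X$.
Colour $v$ with the quadruple of these numbers.
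Consider an arc from $u$ to $v$, of type $X$.
Appending it to a walk that defines $h_X(u)$ gives a good walk, so $h_X(v)>h_X(u)$.
The colouring is therefore proper.

Finally, by the definition and the claim,
\[
1\le h_{\{\sL,\sR\}}(v)\le h_{\{\sL\}}(v)\le h_{\emptyset}(v)\le k
\qquad\text{and}\qquad
h_{\{\sL,\sR\}}(v)\le h_{\{\sR\}}(v)\le h_{\emptyset}(v).
\]
The number of quadruples satisfying these inequalities is $\sum_{d=1}^{k}\sum_{a=1}^{d}(d-a+1)^2=F(k)$.
\end{proof}

This also improves the constant in a Ramsey-type bound of Pach and Tomon~\cite{PaTo20}, who obtained $((2+o(1))n)^{1/5}$.

\begin{corollary}\label{cor:ramsey}
Among any $n$ $x$-monotone curves, or any $n$ nonempty compact convex sets in the plane, there are at least $(12n)^{1/5}-1$ that are pairwise disjoint or pairwise intersecting.
\end{corollary}

\begin{proof}
Let $m$ be the larger of $\alpha$ and $\omega$ for the disjointness graph.
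By Theorem~\ref{thm:upper}, we have $n\le mF(m)\le(m+1)^5/12$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

By Theorem~\ref{thm:main}, monotone paths with at most $s$ segments have $\chi$-binding function $F$ for every $s\ge3$.
We have not determined the function for $s=1$ or $s=2$, nor for convex sets.
In these cases we prove only the upper bound of Theorem~\ref{thm:upper}.
Our drawing spends one segment on each of the three conditions for adjacency in a configuration, and we do not see how to save one.
Similarly, $F$ is the $\chi$-binding function for $x$-monotone curves that pairwise share at most three points.
Is this still true with two points, or with one?

Theorem~\ref{thm:hall} shows that the inequality $n\le\alpha F(\omega)$ behind Corollary~\ref{cor:ramsey} cannot be improved by a constant factor when $\omega$ is fixed.
In our examples, however, $\alpha$ is enormous compared with $\omega$.
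They say nothing about the balanced case, and so nothing about the right exponent in Corollary~\ref{cor:ramsey}; see~\cite{Kyn12} for constructions with segments in that regime.
It would be interesting to know how small $\alpha$ can be in Theorem~\ref{thm:hall}, and whether that theorem holds with $\eps=0$.

\end{document}
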